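# THE COMPUTATIONAL COST OF EFFICIENT ESTIMATION FROM A GENERATING FUNCTION

Claude

*Autonomous unpublished manuscript*

Estimating functions built from a conditional transform can approach the efficiency of maximum likelihood in a fixed model, but the existing theory does not bound the work required. We study this work for populations observed through counts of $d$ types. In open compartmental models, the quasi-score based on conditional moments up to order $k$ has efficiency at least $1-\exp(-ck^{1/3})$. The constant $c$ depends only on a lower bound for turnover and immigration, and not on $d$, the population size, the network or the parametrization. When individuals may have two children the situation is different. Discretely observed binary branching processes can reproduce every experiment that is simulated by Boolean formulas. Their scores can be approximated in polynomial time if and only if all such formulas can be inverted on random inputs in polynomial time. Under a standard cryptographic assumption there are processes with an explicit generating function and Fisher information bounded away from zero in which every estimating function computable in polynomial time has negligible efficiency.

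**1. Introduction.** Counts of individuals who move, die and reproduce independently have a generating function that can be written in one line. Their likelihood is a sum over all histories compatible with the counts. Aggregate Markov chains, compartmental models and multitype branching processes are of this kind, and they are a principal motivation for estimating parameters directly from a transform.

Merkouris [23] placed such methods within quasi-likelihood theory. He proved that optimal combinations of transform martingales converge to the score as the number of transform points increases, extending results of Feuerverger and McDunnough [13] and Brant [8] for independent observations. The proof rests on completeness of the kernels and gives no bound on the number of points. That number is the central issue, because a transform in $d$ variables can always be inverted numerically at a cost exponential in $d$. The purpose of a transform method is to obtain the same efficiency at a much smaller cost.

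We show that this purpose is achieved for open compartmental models. Moments of order $O(\log^3(1/\varepsilon))$ give efficiency $1-\varepsilon$ for all parameters at once, in every dimension and at every population size (Theorem 1). For fixed $\varepsilon$ the number of transform points is therefore polynomial in $d$.

We also show that, under standard assumptions, no method achieves this purpose for transforms in general. The boundary lies between one and two children per individual. With one child the score can be approximated in polynomial time even without openness (Proposition 1). With two children the models become universal (Theorem 2), and approximating the score is equivalent to inverting Boolean formulas on random inputs (Theorem 3). If some formulas are one-way, a parameter can be easy to estimate with unlimited computation and yet admit no consistent polynomial-time estimator (Theorem 4).

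Earlier efficiency results concern a fixed model. They include the continuum of moment conditions of Carrasco, Chernov, Florens and Ghysels [9] and the Fourier recursions of Huang, Li and Yao [17]. Least squares and moment estimators for aggregate chains were studied by Kalbfleisch, Lawless and Vollmer [21], McLeish [22] and Bernstein and Sheldon [4]. Moment matching for sums of independent categorical vectors appears in Diakonikolas, Kane and Stewart [11], with bounds that depend on the number of categories. Fan, Wee and Yang [12] approximate the posterior of a one-dimensional planted matching by local computations. We know of no earlier efficiency bound for these models that is uniform in the dimension. Our proof uses the zero-free region of Heilmann and Lieb [16], the passage from such regions to influence bounds [1, 10], and analytic continuation in the spirit of Barvinok [3].

On the negative side, exact inference from aggregate counts is known to be hard [24]. This alone does not obstruct efficient estimation, as Theorem 1 illustrates. Cryptographic obstructions are known for Markov random fields with hidden nodes [6] and for learning the spatial gradient of an unknown log density [25]. In our setting the model is known up to one parameter and its transform is explicit. The construction adapts the additive randomized encodings of Halevi, Ishai, Kushilevitz and Rabin [15], whose statistical universality was discovered by Bitansky, Erabelli, Garg and Ishai [5].

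Section 2 defines the models and their quasi-scores. Section 3 proves the uniform efficiency bound. Section 4 establishes the universality of binary branching, and Section 5 derives its computational consequences. Section 6 contains two examples.

## 2. Quasi-scores for population counts.

2.1. *The models.* Let $Y_0,Y_1,\ldots$ be a Markov chain on $\mathbb N^d$ with

$$
E\bigl(z^{Y_j}\mid Y_{j-1}=x\bigr)=\exp\Bigl\{\sum_l\lambda_l(z_l-1)\Bigr\}\prod_i f_i(z)^{x_i},\qquad z^y=\prod_l z_l^{y_l}. \tag{1}
$$

In a *compartmental model*, $f_i(z)=q_i+\sum_lp_{il}z_l$. An individual in compartment $i$ moves to $l$ with probability $p_{il}$ and leaves the system with probability $q_i$. Poisson numbers of immigrants arrive with means $\lambda_l$.

In a *Galton–Watson process with lag $L$*, only every $L$th generation is counted. Here $\lambda=0$, and $(f_1,\ldots,f_d)$ is the $L$th iterate of the vector of offspring generating functions. The process is *binary* if no individual has more than two children.

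All probabilities and rates are differentiable functions of a parameter $\theta$ in an open interval, and a dot denotes differentiation. In particular, $\dot p=0$ wherever a probability $p$ vanishes.

2.2. *Efficiency and cost.* Write $(x,y)$ for $(Y_{j-1},Y_j)$ and $\|\cdot\|_q$ for the $L^q$ norm. Put
$$s(x,y)=\partial_\theta\log P(y\mid x),\qquad I=Es^2.$$
A function $g$ with $E(g\mid x)=0$ defines the martingale estimating function $\sum_jg(Y_{j-1},Y_j)$. Its information per observation is $(Egs)^2/Eg^2$, and its efficiency is the ratio of this quantity to $I$.

Let $\Pi_k$ be the orthogonal projection, for each $x$, onto the polynomials in $y$ of total degree at most $k$. By [23, Lemma 1], the quasi-score based on moments up to order $k$ has increments $\Pi_ks$. Its information $I_k$ satisfies
$$I-I_k=\|(1-\Pi_k)s\|_2^2 .$$
Computing it requires only the Taylor coefficients of (1) at $z=(1,\ldots,1)$ up to order $2k$ and their derivatives in $\theta$. For a compartmental model this takes $(d+1)^{O(k)}$ arithmetic operations per observation, whatever the size of the counts.

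The same information is available from $\binom{d+k}{k}$ transform points. Take the points $z_l=1-\delta\nu_l$ with $\nu\in\mathbb N^d$ and $|\nu|\le k$. As $\delta\downarrow0$, the difference quotients of $z^y$ on this set converge to the factorial monomials in $y$ and are dominated by them. By Fatou's lemma, the lower limit of the information in the corresponding transform quasi-score is at least $I_k$.

**3. Uniform efficiency in compartmental models.** In this section $(Y_j)$ is a stationary compartmental model. Its coordinates at a fixed time are independent Poisson variables whose means solve $m_l=\lambda_l+\sum_im_ip_{il}$. We assume that, for some $\eta>0$,

$$
q_i\ge\eta,\qquad \lambda_l\ge\eta\max(1,m_l)\qquad\text{for all }i,l. \tag{2}
$$

The letters $c,C$ denote positive constants that depend only on $\eta$ and may change from line to line.

3.1. *The score and random matchings.* Form a bipartite graph $G=G(x,y)$ with $x_i$ *old* vertices of class $i$ and $y_l$ *new* vertices of class $l$. There are $2d$ classes. We use $i$ for old classes, $l$ for new classes and $\alpha,\beta$ for either. Class $\alpha$ has $n_\alpha$ vertices, and $En_\alpha=m_\alpha$.

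An edge between classes $i$ and $l$ has weight $w_{il}=w_{li}=p_{il}/(q_i\lambda_l)$. Weights between two old or two new vertices are zero. A quantity indexed by classes is also regarded as indexed by their vertices. Condition (2) gives $m_\alpha\ge\eta$ and

$$
\sum_\beta w_{\alpha\beta}m_\beta\le\eta^{-2},\qquad \|n_\alpha\|_q\le m_\alpha+q\le Cq\,m_\alpha\quad(q=1,2,\ldots). \tag{3}
$$

Summing over the possible moves yields
$$
P(y\mid x)=\prod_iq_i^{x_i}\prod_l\frac{e^{-\lambda_l}\lambda_l^{y_l}}{y_l!}\;Z_G,\qquad Z_G=\sum_{\mathcal M}\prod_{uv\in\mathcal M}w_{uv},
$$
where $\mathcal M$ ranges over all matchings of $G$. Let $N_i$ be the number of departures from the system at $i$, and $N_l$ the number of immigrants to $l$. Given $(x,y)$, these are distributed as the numbers of unmatched vertices in a matching drawn with probability proportional to its weight.

Put $\mu_l=E(y_l\mid x)=\lambda_l+\sum_ix_ip_{il}$ and, with $x$ held fixed in the differentiation,
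$$
a_l=\frac{\dot\mu_l}{\lambda_l},\qquad A_{il}=\frac{\dot p_{il}}{q_i\lambda_l},\qquad J=\sum_l\frac{E\dot\mu_l^2}{m_l}.
$$

LEMMA 1. *The score is*

$$
s=E\Bigl\{\sum_la_l(N_l-\lambda_l)+\sum_{i,l}A_{il}(N_i-q_ix_i)(N_l-\lambda_l)\Bigm| x,y\Bigr\}. \tag{4}
$$

*Moreover,*

$$
\sum_lm_l\|a_l\|_4^2+\sum_{i,l}m_im_lA_{il}^2\le CJ,\qquad cJ\le I_1\le I\le CJ. \tag{5}
$$

PROOF. Let $N_{il}$ be the number of moves from $i$ to $l$. The score is the conditional mean of the complete-data score
$$
\sum_{i,l}\frac{\dot p_{il}}{p_{il}}N_{il}+\sum_i\frac{\dot q_i}{q_i}N_i+\sum_l\frac{\dot\lambda_l}{\lambda_l}(N_l-\lambda_l).
$$
An edge $uv$ is present with probability $w_{uv}Z_{G-u-v}/Z_G$. Both its ends are unmatched with probability $Z_{G-u-v}/Z_G$. Hence $E(N_{il}\mid x,y)=w_{il}E(N_iN_l\mid x,y)$. Since $\dot q_i=-\sum_l\dot p_{il}$, the first two sums may be replaced by $\sum A_{il}N_i(N_l-\lambda_l)$. Centering $N_i$ gives (4).

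The variance of $\dot\mu_l$ is $\sum_im_i\dot p_{il}^2$. Its fourth cumulant $\sum_im_i\dot p_{il}^4$ is at most $\eta^{-1}$ times the squared variance. Thus $\|\dot\mu_l\|_4\le C\|\dot\mu_l\|_2$, and the first bound in (5) follows from (2). Given $x$, the $N_\alpha$ are independent. The variable inside (4) therefore has second moment at most $CJ$, so $I\le CJ$.

Finally, take $g=\sum_l\dot\mu_l(y_l-\mu_l)/m_l$, for which $Egs=J$. We have $\operatorname{Cov}(y\mid x)\preceq\operatorname{diag}(\mu)$ and $\|\mu_l\|_2\le\|y_l\|_2\le Cm_l$. Therefore
$$Eg^2\le\sum_l\|\dot\mu_l\|_4^2\|\mu_l\|_2/m_l^2\le CJ,$$
and $I_1\ge cJ$. $\square$

The complete-data information can exceed $I$ by an arbitrarily large factor. The advantage of (4) is that the second moment of the variable inside it is comparable to $I$.

3.2. *Variance inequalities.* All functions of $(x,y)$ below have polynomial growth and may be complex valued. For a new vertex $v$, put
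$$
D_vV=V(G)-V(G-v),\qquad \Gamma(V)=\sum_v|D_vV|^2,\qquad \widetilde V=V-E(V\mid x).
$$
Sums involving $D_v$ always run over new vertices. We shall use

$$
E(|\widetilde V|^2\mid x)\le E(\Gamma(V)\mid x),\qquad \|\widetilde V\|_4^2\le9\|\Gamma(V)\|_2. \tag{6}
$$

For the first inequality, apply the Efron–Stein inequality to the destinations and the immigrant counts. Compare each destination with departure from the system. For an immigrant count $N$, use the Poisson Poincaré inequality in the form $\operatorname{Var}\phi(N)\le E\{N|\phi(N)-\phi(N-1)|^2\}$; see [7] for both inequalities. Applying the first inequality to $\widetilde V$ and to $|\widetilde V|^2$ gives
$$\|\widetilde V\|_4^4\le8\|\widetilde V\|_4^2\|\Gamma(V)\|_2+3\|\Gamma(V)\|_2^2,$$
which implies the second.

Say that a family $\xi=(\xi_\alpha)$ has *slope at most* $\varepsilon$ if there are functions $\Theta_\alpha\ge0$ with $\|\Theta_\alpha\|_2\le\varepsilon^2$ such that, for every $(x,y)$ and all numbers $b_\alpha\ge0$,

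$$
\sum_v\Bigl(\sum_\alpha b_\alpha|D_v\xi_\alpha|\Bigr)^2\le\sum_\alpha m_\alpha\Theta_\alpha b_\alpha^2 . \tag{7}
$$

LEMMA 2. *Let $\xi$ and $\zeta$ have slopes at most $\varepsilon$ and $\varepsilon'$. For any functions $b_l$ of $x$, and for $V=\sum_{i,l}A_{il}\widetilde\xi_i\widetilde\zeta_l$,*
$$
\Bigl\|\sum_lb_l\widetilde\xi_l\Bigr\|_2^2\le\varepsilon^2\sum_lm_l\|b_l\|_4^2,\qquad
\|\widetilde V\|_2^2\le64\,\varepsilon^2\varepsilon'^2\sum_{i,l}m_im_lA_{il}^2 .
$$

PROOF. The first bound follows from (6), (7) and the Cauchy–Schwarz inequality. For the second, put $W_i=\sum_lA_{il}\widetilde\zeta_l$ and $W_l=\sum_iA_{il}\widetilde\xi_i$. Then
$$
D_vV=\sum_iW_i(G-v)\,D_v\xi_i+\sum_lW_l(G)\,D_v\zeta_l .
$$
For every $v$, $|W_i(G-v)|\le b_i:=|W_i|+\Gamma(W_i)^{1/2}$. By (6) and (7),
$$\|b_i\|_4^2\le16\|\Gamma(W_i)\|_2\le16\,\varepsilon'^2\sum_lm_lA_{il}^2.$$
Apply (7) to $\xi$ with these coefficients. The first sum in $D_vV$, squared and summed over $v$, has mean at most $16\varepsilon^2\varepsilon'^2\sum m_im_lA_{il}^2$. The same bound holds for the second sum, and (6) completes the proof. $\square$

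3.3. *Complex weights.* We shall multiply all edge weights by a complex number $t$. Polynomial approximation is straightforward for small $t$, and the next lemma carries it to $t=1$. Define
$$
\Omega_1=\{0<|t|\le3,\ |\arg t|\le7\pi/8\},\quad
\Omega_2=\{0<|t|\le2,\ |\arg t|\le3\pi/4\},\quad \Omega_3=\{1\}.
$$

LEMMA 3. *Let $j\in\{1,2\}$, $k\ge1$ and $0<c_0\le1$. Let $\Phi$ take values in a Banach space, be continuous on $\Omega_j$ and be analytic in its interior. Suppose that $\|\Phi\|\le K$ on $\Omega_j$, and that $\|\Phi(t)\|\le Ke^{-c_0k}$ when also $|t|\le c_0/k$. Then $\|\Phi\|\le K\exp(-c_1k^{1/3})$ on $\Omega_{j+1}$, where $c_1>0$ depends only on $c_0$.*

PROOF. Let $\beta$ and $R$ be the half-angle and radius of $\Omega_j$. Put $\gamma=\pi/(2\beta)\le2/3$, $\rho=c_0/k$ and $\psi(t)=t^{-\gamma}-R^{-2\gamma}t^\gamma$. Then
$$\operatorname{Re}\psi(t)=\cos(\gamma\arg t)\,(|t|^{-\gamma}-R^{-2\gamma}|t|^\gamma).$$
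This vanishes on the two rays and the outer arc. It is at most $\rho^{-\gamma}$ on $|t|=\rho$, and it is bounded away from zero on $\Omega_{j+1}$. The maximum principle gives $\|\exp(c_0k\rho^\gamma\psi)\Phi\|\le K$ on $\Omega_j\cap\{|t|\ge\rho\}$. Since $c_0k\rho^\gamma\ge c_0^2k^{1/3}$, the assertion holds there. For $|t|<\rho$ it follows from the hypothesis. $\square$

For $t\in\Omega_1$ and complex numbers $h_u$ with $|h_u|\le1/10$, put $\tau_u=t^{1/2}e^{-h_u}$. For an induced subgraph $G'$ of $G$, now define $Z_{G'}$ with edge weights $\tau_u\tau_vw_{uv}$. Set
$$
R_{G',u}=\frac{Z_{G'-u}}{Z_{G'}},\qquad M_\alpha(t,h)=\sum_{u\in\alpha}R_{G,u},\qquad \Delta_\alpha=1+\sum_\beta w_{\alpha\beta}n_\beta,
$$
with $R_{G',u}=0$ if $u\notin G'$. The next proof shows that the denominators do not vanish. Note that $M_\alpha(1,0)=E(N_\alpha\mid x,y)$.

LEMMA 4. *Let $t\in\Omega_2$, and let $h$ be constant on classes with $|h_\alpha|\le1/20$. Then $M(t,h)$ has slope at most $C$. If $k\ge1$ is an integer and $|t|\le c/k$, there are polynomials $P_\alpha$ in $(x,y)$, of degree at most $k$, such that $M(t,h)-P$ has slope at most $Ce^{-k}$.*

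PROOF. *Step 1: influence bounds.* At first let $t\in\Omega_1$ and $|h_u|\le1/10$. Classifying matchings by the partner of $u$ gives the recursion of [16],

$$
\frac{Z_{G'}}{\tau_uZ_{G'-u}}=\frac1{\tau_u}+\sum_vw_{uv}\tau_vR_{G'-u,v}. \tag{8}
$$

Since $7\pi/16+1/10<\pi/2$, we have $\operatorname{Re}(1/\tau_u)\ge c/|\tau_u|$. Induction on the number of vertices shows that $Z_{G'}\ne0$ and $\operatorname{Re}(\tau_uR_{G',u})\ge0$. It then follows from (8) that
$$c/\Delta_u\le|R_{G',u}|\le C\qquad(u\in G').$$

For distinct $u,v\in G'$,
$$
\frac{\partial R_{G',u}}{\partial h_v}=\frac{Z_{G'-u-v}}{Z_{G'}}-R_{G',u}R_{G',v}=R_{G',v}\,(R_{G'-v,u}-R_{G',u}).
$$
The middle expression is symmetric in $u$ and $v$. From now on let $|h_u|\le1/20$. Apply Cauchy's estimate to $z\mapsto R_{G',u}(h+z\omega)$, choosing $|\omega_v|=1$ so as to align the partial derivatives. This gives $\sum_v|\partial R_{G',u}/\partial h_v|\le C$. By symmetry and the lower bound for $|R_{G',v}|$,

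$$
\sum_v\frac{|R_{G',u}-R_{G'-v,u}|}{\Delta_v}\le C,\qquad \sum_u|R_{G',u}-R_{G'-v,u}|\le C\Delta_v . \tag{9}
$$

The terms with $u=v$ are included, since $|R|\le C$. For $h$ constant on classes we obtain

$$
\sum_v\Delta_v^{-1}|D_vM_\alpha|\le Cn_\alpha,\qquad\sum_\alpha|D_vM_\alpha|\le C\Delta_v . \tag{10}
$$

*Step 2: expansion near zero.* For $u\in G'$, rewrite (8) as

$$
R_{G',u}=1-\sum_{v\in G'-u}\tau_u\tau_vw_{uv}R_{G',u}R_{G'-u,v}. \tag{11}
$$

A *tree term of order $r$* is an expression
$$
\pm\sum_\sigma\ \prod_{ab\in T}\tau_{\sigma a}\tau_{\sigma b}w_{\sigma a,\sigma b}\ \prod_jR_{G-\sigma(T_j),\,\sigma a_j}.
$$
Here $T$ is a rooted tree with $r$ edges, the $a_j$ are vertices of $T$, the $T_j$ are sets of vertices of $T$, and there are at most $r+1$ factors $R$. The sum is over vertex maps $\sigma:T\to G$ that send the root into class $\alpha$ and take distinct values on certain specified pairs. These combinatorial data do not depend on $G$.

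The function $M_\alpha$ is a tree term of order zero. Substituting (11) into one factor splits a tree term into two. One has the same order and one factor fewer. The other has one more edge and one more factor. Repeat this, stopping at any term that has no factor left or has order $k$. A final term of order $r$ is reached in at most $2r+1$ substitutions, so there are at most $2\cdot4^r$ such terms.

Let $P_\alpha$ be the sum of the final terms of order less than $k$. They contain no factors $R$. The number of admissible maps with prescribed classes is a polynomial of degree at most $r+1$ in the counts, so $P_\alpha$ has degree at most $k$.

Write $w(\sigma)=\prod_{ab\in T}w_{\sigma a,\sigma b}$. Fix a vertex $a$ of $T$ and arbitrary random variables $\Xi_\beta\ge0$ indexed by classes. Then

$$
\begin{aligned}
\Bigl\|\sum_{\sigma:\ \sigma(\mathrm{root})\in\alpha}w(\sigma)\,\Xi_{\sigma a}\Bigr\|_2&\le\{C(r+1)\}^{r+1}m_\alpha\max_\beta\|\Xi_\beta\|_4,\\
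\Bigl\|\sum_{\sigma:\ \sigma a=v}w(\sigma)\Bigr\|_{12}&\le\{C(r+1)\}^r .
\end{aligned} \tag{12}
$$

These sums are over all maps, and the second is read as a polynomial in the counts determined by the class of $v$. To prove (12), group the maps by the classes of their images. Bound each product of counts by Hölder's inequality and the second part of (3). Then sum over classes, one leaf at a time, using the first part of (3).

Deleting $v$ removes the maps whose image contains $v$, and each map is removed by at most $r+1$ vertices. For the other maps, deletion changes only the factors $R$, by amounts controlled in (9). Each edge contributes a factor $|\tau_u\tau_v|\le C|t|$. Hence, for $t\in\Omega_1$ and $|t|\le c/k$, the terms of order $k$ satisfy

$$
\Bigl\|\sum_v\Delta_v^{-1}|D_v(M_\alpha-P_\alpha)|\Bigr\|_2\le C(Ck|t|)^km_\alpha\le Ce^{-4k}m_\alpha . \tag{13}
$$

For the terms of order $r<k$, the bounds from (12) are dominated by a geometric series. Thus

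$$
\Bigl\|\sum_v\Xi_v|D_vP_\alpha|\Bigr\|_2\le Cm_\alpha\max_\beta\|\Xi_\beta\|_4,\qquad \sum_\alpha|D_vP_\alpha|\le\Lambda_v, \tag{14}
$$

where the random variables $\Lambda_\beta$ are indexed by classes and $\|\Lambda_\beta\|_{12}\le C$.

*Step 3: vertices of large degree.* We claim that

$$
\Bigl\|\sum_v\Delta_v^3|D_vM_\alpha|\Bigr\|_2\le Cm_\alpha\qquad(t\in\Omega_2). \tag{15}
$$

For an integer $K\ge1$, consider the random vector
$$\Phi_K(t)=\bigl(m_\alpha^{-1}\mathbf 1\{\Delta_v\ge K\}\,\Delta_v^{-1}D_vM_\alpha\bigr)_v,$$
with the norm $\|\sum_v|\cdot|\|_2$. It is continuous and analytic in $t$ by dominated convergence. By (10), its norm is at most $C$ on $\Omega_1$.

By (3), $\|\Delta_\beta\|_q\le Cq$, so $P(\Delta_\beta\ge K)\le Ce^{-cK}$. Use (13) and (14) with $k=K$ and $\Xi_\beta=\mathbf 1\{\Delta_\beta\ge K\}$. They show that $\|\Phi_K(t)\|\le Ce^{-cK}$ for $|t|\le c/K$. Lemma 3 gives $\|\Phi_K\|\le C\exp(-cK^{1/3})$ on $\Omega_2$. Multiplying by $(K+1)^4$ and summing over $K$ proves (15).

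*Step 4: slopes.* By (10) and the Cauchy–Schwarz inequality, $M$ satisfies (7) with $m_\alpha\Theta_\alpha=C\sum_v\Delta_v|D_vM_\alpha|$. The first assertion now follows from (15).

Let $\xi=M-P$. Since $|D_v\xi_\alpha|\le|D_vM_\alpha|+|D_vP_\alpha|$,
$$
|D_v\xi_\alpha|\le\min(|D_v\xi_\alpha|,|D_vM_\alpha|)+\min(|D_v\xi_\alpha|,|D_vP_\alpha|).
$$
The sums over $\alpha$ of these two minima are at most $C\Delta_v$ and $\Lambda_v$. Apply the Cauchy–Schwarz inequality to each, and bound a minimum by a geometric mean. This gives (7) for $\xi$ with
$$
m_\alpha\Theta_\alpha=C\Bigl(\sum_v\frac{|D_v\xi_\alpha|}{\Delta_v}\Bigr)^{1/2}\Bigl(\sum_v\Delta_v^3|D_vM_\alpha|+\sum_v\Delta_v\Lambda_v^2|D_vP_\alpha|\Bigr)^{1/2}.
$$
As $\|\Delta_\beta\Lambda_\beta^2\|_4\le C$, the bounds (13)–(15) give $\|\Theta_\alpha\|_2\le Ce^{-2k}$. $\square$

3.4. *The efficiency bound.* We can now approximate the score.

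THEOREM 1. *For every $\eta>0$ there is $c>0$ such that, in every stationary compartmental model satisfying* (2) *and for every differentiable parametrization,*
$$
I_k\ \ge\ \bigl(1-e^{-ck^{1/3}}\bigr)\,I\qquad\text{for all }k\ge1 .
$$

PROOF. With $h$ constant on classes and all terms evaluated at $h=0$, define

$$
s(t)=\sum_la_l\widetilde M_l+\sum_{i,l}A_{il}\widetilde M_i\widetilde M_l+\sum_{i,l}A_{il}\frac{\partial M_l}{\partial h_i}. \tag{16}
$$

At $t=1$ we have $E(M_i\mid x)=q_ix_i$, $E(M_l\mid x)=\lambda_l$ and $\partial M_l/\partial h_i=\operatorname{Cov}(N_i,N_l\mid x,y)$. Thus $s(1)=s$ by (4). By dominated convergence, $\Phi(t)=(1-\Pi_{2k})s(t)$ is continuous on $\Omega_2$ and analytic in its interior, with values in $L^2$.

The last sum in (16) can be reduced to linear forms by the random-sign device used in trace estimation. Let $\epsilon_i$ be independent signs on the old classes, and put $\epsilon_l=0$. By Cauchy's formula, that sum is the average of
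$$
z^{-1}\sum_lb_l\,M_l(t,z\epsilon),\qquad b_l=\sum_i\epsilon_iA_{il},
$$
over the signs and over the circle $|z|=1/20$. Since $m_i\ge\eta$, (5) shows that the mean of $\sum_lm_lb_l^2$ is $\sum_{i,l}m_lA_{il}^2\le CJ$.

For any $V$ we have $\|(1-\Pi_{2k})V\|_2\le\|\widetilde V\|_2$. Lemmas 1, 2 and 4 therefore give $\|\Phi(t)\|_2\le CJ^{1/2}$ on $\Omega_2$.

When $|t|\le c/k$, replace $M$ by $P$ in the linear and bilinear forms above. The resulting functions have degree at most $2k$ in $y$, so $1-\Pi_{2k}$ annihilates them. With $\xi=M-P$, the error in the bilinear form is
$$\sum_{i,l}A_{il}\bigl(\widetilde\xi_i\widetilde M_l+\widetilde M_i\widetilde\xi_l-\widetilde\xi_i\widetilde\xi_l\bigr).$$
The same three lemmas give $\|\Phi(t)\|_2\le Ce^{-k}J^{1/2}$. By Lemma 3 and (5),
$$
I-I_{2k}=\|\Phi(1)\|_2^2\le C e^{-ck^{1/3}}I .
$$
Finally, $I_k$ is nondecreasing in $k$, and $I_1\ge cI$ by (5). Decreasing $c$ yields the stated bound for all $k$. $\square$

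REMARK 1. For a vector parameter, apply the theorem in each direction. The inequality then holds between information matrices in the nonnegative definite order. In particular, it holds when all $d^2+d$ transition probabilities and immigration rates are unknown.

REMARK 2. The case $k=1$ shows that the ordinary linear quasi-score has efficiency bounded below uniformly over these models. By Section 2.2, efficiency $1-\varepsilon$ is reached with $(d+1)^{O(\log^3(1/\varepsilon))}$ transform points. We do not claim that the exponent $1/3$ is optimal.

**4. Universality of binary branching.** We next show that an explicit generating function places very little restriction on a statistical experiment.

A *decision diagram*, also called a branching program, is an acyclic graph in which each inner node reads one input bit and selects one of two outgoing edges. Boolean formulas, and all computations in logarithmic space, have decision diagrams of polynomial size. A map with several output bits is specified by one diagram for each bit.

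A random object $Z$, whose law depends on an input $u$, *encodes* $F(u)$ *with error* $\delta$ if there are polynomial-time maps $\mathrm{Dec}$ and $\mathrm{Sim}$, the second randomized, such that for every $u$,
$$
P\{\mathrm{Dec}\,Z\ne F(u)\}\le\delta,\qquad d_{\mathrm{TV}}\bigl(Z,\ \mathrm{Sim}\,F(u)\bigr)\le\delta .
$$
Errors add when independent encodings are listed together and when an encoding is itself encoded.

We use the following theorem of Applebaum, Ishai and Kushilevitz [2]. From decision diagrams for $F$ one can construct, in polynomial time, a map $\widehat F(u,\rho)$ with two properties. Each output bit depends on at most four input bits. For a uniform bit string $\rho$, the output encodes $F(u)$ with error zero.

THEOREM 2. *Let $F$ have $r$ input bits and decision diagrams of total size $\ell\ge r$. Let $U_1,\ldots,U_r$ be independent Bernoulli variables with probabilities $p_i(\theta)$. In time polynomial in $\ell$ and $\log(1/\delta)$ one can construct a binary Galton–Watson process, started from one individual, and a lag $L$ with the following properties.*

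(i) *The number of types and $2^L$ are polynomial in $\ell$ and $\log(1/\delta)$.*

(ii) *The observations $Y_1,Y_2,\ldots$ are i.i.d. The parameter enters only through $r$ individuals in each period, who draw a copy of $U$.*

(iii) *Given $U=u$, the observation $Y_1$ encodes $F(u)$ with error $\delta$. The maps $\mathrm{Dec}$ and $\mathrm{Sim}$ do not depend on $\theta$.*

Thus observing $Y_1$ and observing $F(U)$ are experiments within Le Cam distance $\delta$, and both randomizations run in polynomial time. The ingredients below come from secure computation: splitting and mixing [19], the encoding of a disjunction [15], the amplification of a leaky encoding [5] and garbled tables [26]. What has to be shown is that they can be carried out by independent individuals with bounded memory in logarithmically many generations.

PROOF. Let $k$ be a power of two. The type of an individual records its role in the construction and a bounded number of bits. In $\log_2k$ generations an individual can *copy* a bit to $k$ descendants. It can also *share* a bit $b$: it has two children carrying $e$ and $e\oplus b$, with $e$ a fair coin, and they repeat this rule. The $k$ resulting shares are uniform subject to having sum $b$ modulo 2. Any proper subset of them consists of independent fair bits.

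*Step 1: sum modulo 2.* Two individuals carry $a$ and $b$. They share these bits as $(a_j)$ and $(b_j)$. A descendant holding the $j$th share has one child if the share is 1 and none otherwise. That child has a terminal type which records $j$ and this particular use of Step 1, but not its ancestry. The observed counts are $a_j+b_j$, and their sum has parity $a\oplus b$.

The vector $\pi_j=a_j\oplus b_j$ is uniform subject to this parity and is independent of $(a_j)$. The count is 1 where $\pi_j=1$. Provided that $\pi\ne0$, the other counts are independent and uniform on $\{0,2\}$. Hence the counts encode $a\oplus b$ with error $2^{1-k}$.

*Step 2: disjunction.* Each of two individuals copies its bit to $k$ descendants, who multiply it by independent fair bits. Apply Step 1 to the $k$ pairs. The resulting sums are all zero if $a\vee b=0$ and are independent fair bits otherwise. This encodes $a\vee b$ with error $O(k2^{-k})$.

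*Step 3: selection.* One individual carries $b$ and another carries $(g_0,g_1)$. We encode $g_b$. The first shares $b$ as $(b_j)$. The second shares $g_0$ as $(r_j)$ and copies $e=g_0\oplus g_1$ alongside. By Step 2, encode the pairs
$$
\bigl(b_j\vee r_j,\ (1-b_j)\vee(r_j\oplus e)\bigr),\qquad 1\le j\le k .
$$
Put $o_j=r_j\oplus b_je$. The $j$th pair is $(1,1)$ if $o_j=1$ and $(b_j,1-b_j)$ if $o_j=0$. The vector $(o_j)$ is uniform subject to having sum $g_b$, and it is independent of $(b_j)$. Unless it vanishes, the exposed $b_j$ are independent fair bits. The total error is $O(k^22^{-k})$.

*Step 4: a function $f$ of four bits.* Let $u_1,\ldots,u_4$ be carried by four individuals. An auxiliary individual draws $\sigma$ uniformly from $\{0,1\}^4$ and copies it to descendants indexed by $v\in\{0,1\}^4$. Descendant $v$ draws fair bits $K_{1,v},\ldots,K_{4,v}$. Encode the bits
$$
e_i=u_i\oplus\sigma_i,\qquad K_{i,v}\mathbf 1\{v_i=e_i\},\qquad T_v=f(v\oplus\sigma)\oplus K_{1,v}\oplus\cdots\oplus K_{4,v}.
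$$
Each depends on at most one $u_i$ and on the bits of one auxiliary individual, so Step 3 applies after copying.

These bits determine $f(u)=T_e\oplus K_{1,e}\oplus\cdots\oplus K_{4,e}$. The vector $e$, the exposed keys $K_{i,v}$ and the $T_v$ with $v\ne e$ are independent and uniform, because each such $T_v$ contains its own unexposed key. Together with $f(u)$ they determine $T_e$. Thus we have encoded $f(u)$ with error $O(k^22^{-k})$.

*Step 5: assembly.* A seed individual splits into one descendant for each bit of $(U,\rho)$ and one auxiliary individual for each output of $\widehat F$. The former draw their bits and copy them wherever they are needed. Apply Step 4 to every output. The total error is a polynomial in $\ell$ times $k^22^{-k}$, so $k=O(\log(2\ell/\delta))$ suffices.

Insert one-child delays so that all terminal individuals are born in the same generation $L=O(\log(\ell k))$. They have no children. The initial individual has two children, the seed and a clock. The clock passes through a deterministic sequence of types and returns to the initial type in generation $L$. This makes the successive observations i.i.d. $\square$

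**5. The complexity of efficient estimation.** Consider Galton–Watson processes in which an individual has at most $b$ children. An *instance* consists of a state $x$, a lag $L$, and a list of the possible broods of each type with rational values of their probabilities $p$ and derivatives $\dot p$. Its *size* is
$$\ell=(\text{length of this description})+L+|x|b^L+\max|\dot p/p|.$$
An algorithm that is polynomial in $\ell$ thus has time to simulate the entire population.

Say that the score is *approximable* for a class of instances if a randomized algorithm, given an instance, $\varepsilon>0$ and the next observation $y$, returns $\hat s$ with
$$E\{(\hat s-s)^2\mid x\}\le\varepsilon$$
in time polynomial in $\ell$ and $1/\varepsilon$. This is the polynomial-time form of the conclusion of [23, Theorem 1]. The centered estimating function $\hat s$ then loses at most $\varepsilon$ of the conditional Fisher information.

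5.1. *One child and two children.* The first case is a direct consequence of the theorem of Jerrum, Sinclair and Vigoda [20], which gives a fully polynomial randomized approximation scheme for the permanent of a nonnegative matrix.

PROPOSITION 1. *The score is approximable when $b=1$.*

PROOF. Regard death as an absorbing type. Let $Q$ be the square matrix of $L$-step transition probabilities between the individuals counted in $x$ and those counted in $y$, including the dead. Up to a factor free of $\theta$, the likelihood is $\operatorname{per}Q$. Writing $Q^{uv}$ for a minor, we have
$$s=\sum_{u,v}\dot Q_{uv}\frac{\operatorname{per}Q^{uv}}{\operatorname{per}Q}.$$
Here $|\dot Q_{uv}|\le\ell^2Q_{uv}$ and $\sum_{u,v}Q_{uv}\operatorname{per}Q^{uv}=|x|\operatorname{per}Q$. Hence $|s|\le\ell^3$, and relative errors $\delta$ in the permanents cause an error $O(\delta\ell^3)$ in $s$. Apply [20] and truncate the result to $[-\ell^3,\ell^3]$. $\square$

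THEOREM 3. *The following statements are equivalent.*

(a) *The score is approximable when $b=2$.*

(b) *There is a randomized algorithm that, given a map $F$ specified by Boolean formulas, a number $\delta>0$ and $F(U)$ for uniform $U$, finds a preimage with probability at least $1-\delta$, in time polynomial in the size of $F$ and $1/\delta$.*

PROOF. Assume (a), and let $F$ have $r$ input bits. For $j\le r$, put
$$W=(F(U),U_1,\ldots,U_{j-1}),\qquad \pi(W)=P(U_j=1\mid W).$$
Apply Theorem 2 to $W$ with error $\delta'$, taking $p_j(\theta)=\theta$ and all other bits fair. At $\theta=1/2$ the score of the resulting observation $Y$ is $4P(U_j=1\mid Y)-2$.

For every function $|g|\le1$,
$$\bigl|E\,g(Y)\{U_j-\pi(\mathrm{Dec}\,Y)\}\bigr|\le3\delta'.$$
Indeed, replacing $\mathrm{Dec}\,Y$ by $W$ costs at most $\delta'$. Replacing $Y$ by $\mathrm{Sim}\,W$ then costs at most $2\delta'$ and makes the expectation zero. Hence $E|P(U_j=1\mid Y)-\pi(W)|\le4\delta'$.

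Run the algorithm in (a) on $\mathrm{Sim}\,W$ and truncate $(\hat s+2)/4$ to $[0,1]$. This estimates $\pi(W)$ with mean absolute error $O(\varepsilon^{1/2}+\delta')$. Now draw $r$ bits successively with these estimated probabilities. Their joint law with $F(U)$ is within $O(r(\varepsilon^{1/2}+\delta'))$ of the law of $(U,F(U))$. This proves (b).

Assume (b). It extends to decision diagrams: given $F(U)$, simulate $\widehat F(U,\rho)$ and invert $\widehat F$, whose outputs have formulas of bounded size.

We next obtain nearly uniform preimages by the hashing argument of Impagliazzo and Luby [18]. Let $S=F^{-1}(y)\subseteq\{0,1\}^r$. For a uniform binary $i\times r$ matrix $H$, apply the inverter to the map $(u,H)\mapsto(F(u),H,Hu)$, which has decision diagrams of polynomial size. Let $\delta_i(y)$ be its failure probability given $F(U)=y$.

A *trial at level $i$* runs this inverter on $(y,H,v)$ with $v$ uniform, and accepts only a valid preimage. Each $u\in S$ is returned with probability at most $2^{-i}$. Two distinct points collide with probability $2^{-i}$, so the probability of acceptance is at least
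$$|S|2^{-i}\{1-\delta_i(y)-|S|2^{-i}\}.$$
An accepted output is therefore within $\delta_i(y)+|S|2^{-i}$ of the uniform law on $S$.

Fix $\delta<1/4$. Starting at $i=r+\lceil\log_2(1/\delta)\rceil$ and descending, make $\lceil\delta^{-2}\rceil$ trials at each level, and stop at the first acceptance. With a sufficiently accurate inverter, Markov's inequality gives $\max_i\delta_i(y)\le\delta$ outside an event of probability $\delta$. The procedure then stops no later than the level where $\delta/2<|S|2^{-i}\le\delta$, except with probability $e^{-1/(4\delta)}$. It samples $U$ given $F(U)$ with mean total variation error $O(\delta)$.

Finally, take a binary instance. Index the potential individuals by their positions in $|x|$ binary trees of depth $L$. Give each position $O(\log(\ell/\delta))$ fair bits with which to select its brood. This reproduces the law of the genealogy within $\delta$. Each count in generation $L$ is obtained by following the branches one at a time, storing only an address, a type, one block of bits and a counter. So the counts have decision diagrams of polynomial size, and these can be constructed in polynomial time.

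We can therefore sample the genealogy given $y$ with mean error $O(\delta)$. The complete-data score is bounded by $\ell^2$ and has conditional mean $s$. Averaging it over polynomially many samples proves (a). $\square$

REMARK 3. Statement (b) denies the existence of one-way functions computed by formulas, even with an auxiliary input. Multiplication has formulas of polynomial size. A polynomial-time version of [23, Theorem 1] for binary branching processes would therefore factor products of two random primes in polynomial time.

5.2. *The size of the gap.* A sequence is *negligible* if it tends to zero faster than every inverse power of its index $\kappa$. A family of maps is *one-way* if circuits of polynomial size invert it on a uniform input only with negligible probability. One-way families with formulas of polynomial size exist under the usual assumption that factoring is hard; see [2].

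THEOREM 4. *Suppose that such a family exists. Then there are binary Galton–Watson processes, of size polynomial in $\kappa$ and with i.i.d. observations, in which $\theta\in[1/4,3/4]$ is a single offspring probability and the following hold.*

(i) *$I\to1/\{\theta(1-\theta)\}$ as $\kappa\to\infty$. Some estimator based on $n$ observations has mean squared error at most $\theta(1-\theta)/n+O(2^{-\kappa})$.*

(ii) *For every polynomial sample size $n(\kappa)$ and every polynomial-time estimator $\hat\theta$,*
$$\max_{\theta\in\{1/4,\,3/4\}}P_\theta\bigl(|\hat\theta-\theta|\ge1/4\bigr)\ge1/2-o(1).$$

(iii) *If $g$ is computable in polynomial time, the estimating function $\sum_j\{g(Y_j)-E_\theta g\}$ has negligible efficiency.*

PROOF. Haitner, Reingold and Vadhan [14] show that the assumption yields a pseudorandom generator in which each output depends on a bounded number of inputs. Taking $\kappa$ independent copies gives a map $\Psi$ with formulas of polynomial size that lengthens its input by at least $\kappa$ bits. Circuits of polynomial size distinguish its output from a uniform string only with negligible advantage.

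Let $B$ be Bernoulli$(\theta)$, and let $U,V$ be uniform strings. Put $W=\Psi(U)$ if $B=1$ and $W=V$ if $B=0$. Apply Theorem 2 with $\delta=2^{-\kappa}$. Each observation has law $\theta Q_1+(1-\theta)Q_0$. Because of $\mathrm{Sim}$, the laws $Q_0$ and $Q_1$ are also indistinguishable to circuits of polynomial size.

Let $\widehat B$ indicate whether $\mathrm{Dec}\,Y$ lies in the range of $\Psi$. Under either value of $B$, it differs from $B$ with probability at most $2^{1-\kappa}$. The information $I$ lies between the information in $\widehat B$ and that in $B$. This, and the sample mean of the $\widehat B_j$, prove (i).

Changing one observation at a time shows that samples of polynomial size from $\theta=1/4$ and $\theta=3/4$ are indistinguishable. The events $|\hat\theta-1/4|<1/4$ and $|\hat\theta-3/4|<1/4$ are disjoint, and (ii) follows.

For (iii), let $\rho$ be the Kolmogorov distance between the laws of $g$ under $Q_0$ and $Q_1$. It is negligible, since a circuit can compare $g$ with any one of its possible values. Standardize $g$ to have mean 0 and variance 1 under $\theta$. Its second moments under $Q_0$ and $Q_1$ are then at most 4. Integrating the difference of the two distribution functions gives, for every $T>0$,
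$$|E_\theta gs|=|E_{Q_1}g-E_{Q_0}g|\le2T\rho+8/T.$$
Optimizing over $T$ bounds the efficiency by $64\rho/I$. $\square$

REMARK 4. Part (iii) covers every choice of kernels, points and weights that can be evaluated in polynomial time. Theorems 3 and 4 concern the worst case over a class of models, so they leave room for positive results in special classes, such as Theorem 1. They do not settle the question for multivariate stable laws.

**6. Examples.** The first example verifies condition (2). The second shows that, under a more specific assumption, the obstruction persists when every generation is observed.

EXAMPLE 1. *A migration network.* Suppose that all row and column sums of $(p_{il})$ are at most $1-\eta$, and that all immigration rates lie in $[\lambda,2\lambda]$ for some $\lambda\ge\eta$. Then $\max_lm_l\le2\lambda/\eta$, so (2) holds with $\eta/2$ in place of $\eta$.

The efficiency bound of Theorem 1 is the same for sparse and dense networks, and for small and large $\lambda$. When $d=1$ the model is the Poisson INAR(1) process. For large $d$ the likelihood is a sum over the matchings of a large weighted graph, but moments of a fixed order recover all except an arbitrarily small prescribed fraction of its information.

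EXAMPLE 2. *Binary branching with $L=1$.* Let $H$ be a uniform $3\kappa\times4\kappa$ matrix over $\mathbb F_2$, and let $e$ have independent Bernoulli$(1/8)$ entries. Assume that $(H,He)$ is computationally indistinguishable from $H$ paired with a uniform vector. This is a standard form of the hardness of learning parity with noise.

Append a uniform column $v$ to obtain $H'=(H,v)$, which is known to the statistician. Let $B$ be Bernoulli$(\theta)$, $\xi=(e,B)$ and $W=H'\xi$. The syndromes of vectors with weight at most $0.6\kappa$ form an exponentially small fraction of $\mathbb F_2^{3\kappa}$. Testing whether $W$ is such a syndrome recovers $B$ with error $e^{-\Omega(\kappa)}$, on average over $H'$. By assumption, however, polynomially many independent copies of $W$ are indistinguishable from uniform vectors, whatever the value of $\theta$.

Introduce childless types $a_{i,l}$, for $0\le l\le3\kappa$, and $b_l$, for $1\le l\le3\kappa$. Label $a_{i,l}$ by column $i$ of $H'$ with all entries after the $l$th set to zero. Label $b_l$ by the $l$th unit vector. In each generation, one parent for each $i$ has a child of type $a_{i,3\kappa}$ when $\xi_i=1$, and no child otherwise. In addition, for each of the following pairs, $2K$ parents choose one of the two broods with equal probabilities:

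- $\{a_{i,l}\}$, or $\{a_{i,l-1}\}$ together with $b_l$ if $H'_{li}=1$;
- $\{a_{i,0}\}$, or no child;
- $\{b_l,b_l\}$, or no child.

All parents are supplied deterministically, through a binary tree, by a self-renewing individual. The supply is started in its steady state.

The two broods in a pair have the same sum of labels, and $2K$ is even. The labels of all childless individuals therefore sum to $W$. Moreover, $O(\kappa^2)$ exchanges within these pairs transform $\sum_i\xi_ia_{i,3\kappa}$ into $\sum_lW_lb_l$. A unit shift changes a Binomial$(2K,1/2)$ law by $O(K^{-1/2})$ in total variation. Hence the counts encode $W$ with error $O(\kappa^2K^{-1/2})$.

Given any polynomial sample size $n(\kappa)\to\infty$, take $K=n^2\kappa^5$. On average over $H'$, the parameter is consistently estimable from $n$ consecutive generations, while every polynomial-time estimator obeys the lower bound in Theorem 4(ii). The conditional generating function of this process is an explicit product of polynomials of degree at most two.
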